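\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}

\title{Absolute continuity of the spectrum for periodic conductivities\\ of critical Sobolev regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the operator $-\divergence\gamma\nabla$ in $\R^4$ has purely absolutely continuous spectrum for every periodic, uniformly elliptic scalar conductivity $\gamma$ in the scale invariant class $W^{1,4}$. This includes all Lipschitz conductivities, without any smallness condition. The same holds for $-\Delta+q$ when $q$ is a periodic distribution in $W^{-1,4}$. In every dimension $d\geq4$ we obtain the corresponding results for $\gamma\in W^{d/p,p}$ and $q\in W^{d/p-2,p}$, where $p=\max\{4,(d+2)/2\}$. These classes strictly contain the classes $W^{2,d/2}$ and $L^{d/2}$ covered by Shen's theorem.
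\end{abstract}

\noindent\textbf{Mathematics Subject Classification} 35J10, 35P05, 47A10.

\noindent\textbf{Keywords} Periodic operator, absolutely continuous spectrum, Thomas method, Bourgain space, Cwikel estimate.

\tableofcontents

\section{Introduction}

Let $\Gamma\subset\R^d$ be a lattice of full rank and let $\T=\R^d/\Gamma$. Let $\gamma$ and $\rho$ be $\Gamma$-periodic functions, bounded above and below by positive constants, and let $V\in L^{d/2}(\T)$ be real. Waves of energy $E$ in the medium with conductivity $\gamma$, density $\rho$ and potential $V$ satisfy
\begin{equation}\label{eq:main}
-\divergence(\gamma\nabla U)+VU=E\rho U\qquad\text{in }\R^d .
\end{equation}
The associated self-adjoint operator acts in $L^2(\R^d,\rho\,dx)$ and is defined by the form
\begin{equation}\label{eq:form}
\int_{\R^d}\big(\gamma|\nabla U|^2+V|U|^2\big)\,dx,\qquad U\in H^1(\R^d).
\end{equation}
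Its spectrum is a union of bands. The problem of absolute continuity asks whether a band can collapse to a point, or equivalently whether \eqref{eq:main} can have a nonzero square integrable solution. We refer to \cite{BS,Su,Ku2} for surveys.

For the Schr\"odinger operator $-\Delta+q$, Thomas \cite{Th} proved absolute continuity when $d=3$ and $q\in L^2$. Birman and Suslina \cite{BS} reached the critical class $L^{d/2}$ for $d=3,4$, and Shen \cite{Sh1} reached it for all $d\geq3$. Potentials in Morrey and related classes were treated in \cite{Sh2,Se}. For $d=3,4$, Danilov \cite{Da} treated potentials whose modulus has a small form bound. Suslina and Shterenberg \cite{SS} allowed potentials carried by hypersurfaces, and Sobolev \cite{So} allowed smooth magnetic potentials.

For variable leading coefficients in dimension $d\geq3$ less is known. Filonov \cite{Fi} found a H\"older continuous matrix coefficient for which there is an eigenvalue. Positive results hold under a reflection symmetry \cite{Fr}, near the bottom of the spectrum \cite{AKS}, and for generic tensors \cite{Gen}. A scalar conductivity is usually reduced to the potential $\Delta\gamma^{1/2}/\gamma^{1/2}$, and Shen's theorem then applies to $\gamma\in W^{2,d/2}$. The results quoted above need this potential to be a function or a measure. They therefore do not cover Lipschitz conductivities.

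The same reduction is used in Calder\'on's inverse problem, where one derivative is known to be enough. Haberman and Tataru \cite{HT} treated $C^1$ and small Lipschitz conductivities, Caro and Rogers \cite{CR} treated all Lipschitz conductivities, and Haberman \cite{Ha} treated $W^{1,d}$ for $d=3,4$. The class $W^{1,d}$ in higher dimensions was settled by Chen, Jiang, Liu and Tao \cite{CJLT}. It is natural to ask whether the periodic problem can be solved at this regularity. The arguments for large coefficients do not carry over. The convex weights of \cite{CR} are not periodic. The method of \cite{CJLT} discards a finite dimensional subspace, whereas a single kernel vector is what we have to exclude. The averaging in \cite{Ha} uses a spatial localization which has no counterpart on the torus.

We recall Thomas's idea in order to explain the last point. If $E$ is an eigenvalue, then for every $k\in\C^d$ equation \eqref{eq:main} has a nonzero solution $e^{ik\cdot x}u$ with $u$ periodic. So it suffices to find one $k$ for which there is none. When $\operatorname{Im}k$ has direction $e$ and length about $\tau$, the symbol of the conjugated Laplacian vanishes on a sphere of radius about $\tau$ in $e^\perp$. If $e$ is the direction of a period, one can keep the shifted dual lattice at a fixed distance from this sphere. But this leaves no freedom to average in $e$. If $e$ is chosen at random, lattice points come very close to the sphere, and small denominators appear.

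In dimensions four and five we accept the small denominators. We choose both $e$ and $\operatorname{Re}k$ at random and work in the Bourgain type norms of \cite{HT}. The probability that two given frequencies are both nearly characteristic can be estimated precisely. Following Cwikel \cite{Cw}, we cut the potential at a height which depends on the two denominators. This produces an operator of small norm and an operator whose mean square Hilbert--Schmidt norm is controlled by the $L^4$ norm of the potential, with a loss of one factor $\log\tau$. The Littlewood--Paley pieces of the potential are summable in $\ell^4$, and this compensates the loss along a sequence of scales. Averaging over all rotations was used for the inverse problem in \cite{NS,Ha}. Averaged Hilbert--Schmidt bounds for the nearly characteristic blocks appear in \cite{CJLT,Li}, where they bound the dimension of the discarded subspace. In dimensions $d\geq6$ we keep $e$ fixed and use the Stein--Tomas theorem as in \cite{KRS,Sh1,Ha}, but at a smaller exponent than the Sobolev exponent.

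We write $W^{s,p}(\T)$ for the Bessel potential spaces. Throughout the paper
\[
d\geq4,\qquad p=\max\Big\{4,\frac{d+2}{2}\Big\},\qquad\text{so that}\quad \frac d2<p\leq d .
\]
Our result is the following.

\begin{theorem}\label{t:main}
The spectrum of the periodic operator $H$ is purely absolutely continuous in each of the following cases.

\smallskip
(a) $H$ is defined by \eqref{eq:form}, with $\gamma,\rho,V$ as above and $\log\gamma\in W^{d/p,p}(\T)$.

\smallskip
(b) $H=-\Delta+q$, where $q$ is a real distribution in $W^{d/p-2,p}(\T)$.

\smallskip\noindent
In particular, for $d=4$ the conclusion holds for every uniformly elliptic $\gamma\in W^{1,4}(\T)$ and for every real $q\in W^{-1,4}(\T)$.
\end{theorem}

The operator in (b) is defined in Section 2. The spaces in the theorem have the same scaling as $W^{2,d/2}$ and $L^{d/2}$, and they are strictly larger. Below this scaling, the equation $\Delta U=qU$ can have compactly supported solutions: Koch and Tataru \cite{KT} found examples with $q\in L^r$ for every $r<d/2$.

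Theorem \ref{t:main} answers the question about $W^{1,d}$ in dimension four. For $d\geq5$ it requires more than one derivative, namely $5/4$ derivatives if $d=5$ and $2d/(d+2)$ derivatives if $d\geq6$. We do not settle the Lipschitz or the $W^{1,d}$ case in those dimensions.

In Section 2 we reduce the theorem to a statement about the Schr\"odinger equation. In Section 3 we remove the high frequencies. In Section 4 we choose the quasimomentum by averaging, and in Section 5 we finish the proof. The appendix contains the inequality needed for $d\geq6$.

\section{Reduction to the Schr\"odinger Equation}

We give $\T$ the normalized Lebesgue measure and write $\|\cdot\|_r$ for the norm of $L^r(\T)$. The dual lattice is $\Lambda=\{m:\ m\cdot l\in2\pi\Z\text{ for all }l\in\Gamma\}$, and $u=\sum_{m\in\Lambda}\hat u(m)e^{im\cdot x}$. Constants denoted by $C$ or implicit in $\lesssim$ depend only on $d$ and $\Gamma$. The standard facts about periodic function spaces used below can be found in \cite[Chapter 3]{ST}. In particular, we have the Sobolev embeddings
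\begin{equation}\label{eq:emb}
L^{d/2}\subset W^{d/p-2,p},\qquad W^{d/p-1,p}\subset L^d,\qquad W^{d/p,p}\subset W^{1,d}.
\end{equation}

Let $q\in W^{d/p-2,p}(\T)$ be real. Put $c=\hat q(0)$ and $f=\nabla\Delta^{-1}(q-c)$. Then
\begin{equation}\label{eq:q}
q=c+\divergence f,\qquad f\in W^{d/p-1,p}(\T;\R^d)\subset L^d(\T;\R^d).
\end{equation}
For $W\in H^1_{loc}(\R^d)$ and $\psi\in C_c^\infty(\R^d)$ we set
\begin{equation}\label{eq:product}
\langle qW,\psi\rangle=c\int W\psi\,dx-\int f\cdot\nabla(W\psi)\,dx .
\end{equation}
We can write $f$ as the sum of a smooth field and a field which is arbitrarily small in $L^d(\T)$. Applying the Sobolev inequality on each period cell, we see that \eqref{eq:product} extends to a form on $H^1(\R^d)$ with relative bound zero with respect to the Dirichlet integral. The operator in Theorem \ref{t:main}(b) is the corresponding form sum. The same splitting shows that the form is compact on $H^1(\T)$. Both remarks also apply to $V\in L^{d/2}(\T)$.

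A \emph{Bloch solution with quasimomentum} $k\in\C^d$ is a weak solution of the form $e^{ik\cdot x}u$ with $u\in H^1(\T)$. Theorem \ref{t:main} will be deduced from the next result.

\begin{theorem}\label{t:key}
For every real $q\in W^{d/p-2,p}(\T)$ there is $k\in\C^d$ such that $-\Delta W+qW=0$ has no nonzero Bloch solution with quasimomentum $k$.
\end{theorem}

The link with the spectrum is the following known criterion, which goes back to \cite{Th}; see also \cite{BS,Ku1,Ku2}.

\begin{proposition}\label{p:thomas}
Let $H$ be one of the operators in Theorem \ref{t:main}. Then $H$ has no singular continuous spectrum. If $E$ is an eigenvalue of $H$, then $HU=EU$ has a nonzero Bloch solution with quasimomentum $k$ for every $k\in\C^d$.
\end{proposition}

\begin{proof}
The Floquet transform represents $H$ as the direct integral of operators $H(k)$, with $k$ in a cell of $\Lambda$. Their forms are polynomials in $k$ and are closed on the fixed domain $H^1(\T)$. Hence $H(k)$ is a real analytic self-adjoint family with compact resolvent. The direct integral of such a family has no singular continuous spectrum \cite{FS}.

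If $E$ is an eigenvalue of $H$, it is an eigenvalue of $H(k)$ for a set of real $k$ of positive measure. The form of $H(k)-E$ defines an operator from $H^1(\T)$ to $H^{-1}(\T)$. This operator is the sum of a fixed isomorphism and a compact operator which is polynomial in $k\in\C^d$. By analytic Fredholm theory \cite[Chapter 1]{Ku1}, the set of $k$ for which it has a nontrivial kernel is an analytic subset of $\C^d$. A proper analytic subset meets $\R^d$ in a null set, so this set is all of $\C^d$.
\end{proof}

We also need the Liouville transformation in weak form.

\begin{lemma}\label{l:liouville}
Assume the hypotheses of Theorem \ref{t:main}(a). Let $E\in\R$, put $h=\frac12\log\gamma$, and define
\[
q=\Delta h+|\nabla h|^2+\gamma^{-1}(V-E\rho).
\]
Then $q\in W^{d/p-2,p}(\T)$. If $U$ is a Bloch solution of \eqref{eq:main}, then $W=e^hU$ is a Bloch solution of $-\Delta W+qW=0$ with the same quasimomentum.
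\end{lemma}

\begin{proof}
By \eqref{eq:emb} we have $\nabla h\in L^d$. So $V_0=|\nabla h|^2+\gamma^{-1}(V-E\rho)$ belongs to $L^{d/2}$, and the first assertion follows from \eqref{eq:emb}. Since $h$ is bounded and $\nabla h\in L^d$, multiplication by $e^{\pm h}$ preserves $H^1_{loc}$. Given $\psi\in C_c^\infty$, we test \eqref{eq:main} with $e^{-h}\psi$ and obtain
\begin{align*}
0&=\int(\nabla W-W\nabla h)\cdot(\nabla\psi-\psi\nabla h)+\int\gamma^{-1}(V-E\rho)W\psi\\
&=\int\nabla W\cdot\nabla\psi-\int\nabla h\cdot\nabla(W\psi)+\int V_0W\psi .
\end{align*}
The sum of the last two terms equals \eqref{eq:product}. Indeed, the two expressions agree for smooth $W$, and both are continuous in $W\in H^1_{loc}$.
\end{proof}

\section{Removal of the High Frequencies}

From now on $q$, $c$ and $f$ are fixed as in \eqref{eq:q}. We consider quasimomenta
\[
k=a+i\beta e,\qquad \beta=(\tau^2+c)^{1/2},\qquad a\in\R^d,\quad e\in S^{d-1}.
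\]
The vector $a$ stays in a bounded set which depends only on $\Gamma$. The parameter $\tau=2^J$, $J\in\mathbb N$, is so large that $|a|\leq\tau/2$ and $0.9\,\tau\leq\beta\leq2\tau$. For $m\in\Lambda$ we have $(m+k)\cdot(m+k)+c=P(m+a)$, where
\[
P(\xi)=|\xi|^2-\tau^2+2i\beta\,e\cdot\xi .
\]
We call $(\tau,a,e)$ \emph{admissible} if $P(m+a)\neq0$ for all $m\in\Lambda$. In that case
\[
\|u\|_X^2=\sum_{m\in\Lambda}|P(m+a)|\,|\hat u(m)|^2
\]
defines an equivalent norm on $H^1(\T)$. It is the periodic version of the norm used in \cite{HT}.

Let $\chi_0$ be a smooth radial function which equals one for $|\xi|\leq1$ and zero for $|\xi|\geq2$. Let $S_\lambda$ be the Fourier multiplier with symbol $\chi_0(m/\lambda)$. Put
\[
q^\flat=\divergence S_{8\tau}f,\qquad f^\sharp=f-S_{8\tau}f .
\]
Thus $q=c+q^\flat+\divergence f^\sharp$. The frequencies of $q^\flat$ satisfy $|n|\leq16\tau$, and those of $f^\sharp$ satisfy $|n|>8\tau$. We have
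\begin{equation}\label{eq:limits}
\tau^{-2}\|q^\flat\|_\infty+\tau^{d/p-2}\|q^\flat\|_p+\|f^\sharp\|_d+\tau^{d/p-1}\|f^\sharp\|_p\longrightarrow0
\qquad\text{as }\tau\to\infty .
\end{equation}
Indeed, since $d/p-2<0\leq d/p-1$, Bernstein's inequalities and \eqref{eq:emb} bound each term by $C\|q\|_{W^{d/p-2,p}}$, uniformly in $\tau$. Each term tends to zero when $q$ is a trigonometric polynomial, and these are dense.

Let $Y$ be the space of trigonometric polynomials with frequencies $|m|\leq20\tau$. Define
\begin{align*}
A&=\sup\Big\{\Big|\int_\T q^\flat u\bar v\Big|:\ u,v\in Y,\ \|u\|_X=\|v\|_X=1\Big\},\\
B&=\sup\big\{\big\||f^\sharp|\,u\big\|_2:\ u\in Y,\ \|u\|_X=1\big\}.
\end{align*}

\begin{lemma}\label{l:high}
There is $\theta_0=\theta_0(d,\Gamma)>0$ with the following property. If $\tau$ is sufficiently large, $(\tau,a,e)$ is admissible and $A+B\leq\theta_0$, then $-\Delta W+qW=0$ has no nonzero Bloch solution with quasimomentum $a+i\beta e$.
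\end{lemma}

\begin{proof}
For $u,v\in H^1(\T)$ put
\[
Q^\flat(u,v)=\int_\T q^\flat u\bar v,\qquad Q^\sharp(u,v)=-\int_\T f^\sharp\cdot\nabla(u\bar v).
\]
Write $u=u_\lo+u_\hi$, where $u_\lo$ contains the frequencies $|m|\leq4\tau$. If $|m|>4\tau$, then $|P(m+a)|\geq|m+a|^2-\tau^2\geq|m|^2/2$. Together with the Sobolev inequality this gives
\begin{equation}\label{eq:hi}
\tau\|u_\hi\|_2+\|\nabla u_\hi\|_2+\|u_\hi\|_{2d/(d-2)}\lesssim\|u\|_X .
\end{equation}

Let $u',v'$ be the projections of $u,v$ onto $Y$. The form $Q^\flat$ couples only frequencies at distance at most $16\tau$. Hence
\[
Q^\flat(u,v)=Q^\flat(u',v')+Q^\flat(u-u',v_\hi)+Q^\flat\big((u')_\hi,v-v'\big).
\]
By \eqref{eq:hi},
\[
|Q^\flat(u,v)|\leq\big(A+C\tau^{-2}\|q^\flat\|_\infty\big)\|u\|_X\|v\|_X .
\]

Next, $Q^\sharp(u_\lo,v_\lo)=0$. H\"older's inequality and \eqref{eq:hi} give
\[
|Q^\sharp(u_\hi,v_\hi)|\lesssim\|f^\sharp\|_d\|u\|_X\|v\|_X .
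\]
Since $\partial_ju_\lo\in Y$ and $\|\partial_ju_\lo\|_X\leq4\tau\|u\|_X$, we also have
\[
|Q^\sharp(u_\lo,v_\hi)|\leq\big\||f^\sharp|\,|\nabla u_\lo|\big\|_2\|v_\hi\|_2+\big\||f^\sharp|\,u_\lo\big\|_2\|\nabla v_\hi\|_2
\lesssim B\|u\|_X\|v\|_X .
\]
The term $Q^\sharp(u_\hi,v_\lo)$ is treated in the same way. In view of \eqref{eq:limits}, for small $\theta_0$ and large $\tau$ we obtain
\begin{equation}\label{eq:half}
|Q^\flat(u,v)+Q^\sharp(u,v)|\leq\tfrac12\|u\|_X\|v\|_X .
\end{equation}

If $e^{ik\cdot x}u$ is a Bloch solution, then
\[
\sum_{m\in\Lambda}P(m+a)\hat u(m)\overline{\hat v(m)}+Q^\flat(u,v)+Q^\sharp(u,v)=0\qquad\text{for all }v\in H^1(\T).
\]
Take $\hat v(m)=\hat u(m)P(m+a)/|P(m+a)|$. Then $\|v\|_X=\|u\|_X$, and \eqref{eq:half} yields $\|u\|_X^2\leq\frac12\|u\|_X^2$. Thus $u=0$.
\end{proof}

\section{Choice of the Quasimomentum by Averaging}

In this section $d\in\{4,5\}$, so that $p=4$. We prove the following result.

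\begin{theorem}\label{t:average}
For every $\theta>0$ there are admissible triples $(\tau,a,e)$, with $\tau$ arbitrarily large, for which $A+B\leq C\theta$.
\end{theorem}

We let $a$ be uniformly distributed in a fixed cell of $\Lambda$, and we let $e$ be independent of $a$ and uniformly distributed on $S^{d-1}$. The expectation is denoted by $\E$. We begin by counting the nearly characteristic frequencies and the pairs of them.

\begin{lemma}\label{l:count}
Let $0<s\leq t$, and let $n\in\Lambda$ satisfy $0<|n|\leq32\tau$. With $m$ ranging over the points of $\Lambda$ with $|m|\leq20\tau$, we have
\begin{align}
\E\,\#\{m:\ |P(m+a)|\leq s\}&\lesssim\tau^{d-4}s^2,\label{eq:one}\\
\E\,\#\{m:\ |P(m+a)|\leq s,\ |P(m+n+a)|\leq t\}&\lesssim\tau^{d-6}|n|^{-2}s^2t^2 .\label{eq:two}
\end{align}
\end{lemma}

\begin{proof}
If $s\geq\tau^2/2$, both right hand sides are $\gtrsim\tau^d$ and there is nothing to prove. So let $s<\tau^2/2$, and drop the restriction on $|m|$. Averaging in $a$ turns the sum over $m$ into a constant multiple of the integral over $\xi=m+a\in\R^d$. Write
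\[
\xi=ye+r\omega,\qquad y\in\R,\quad r>0,\quad\omega\in S^{d-1}\cap e^\perp,\qquad d\xi=r^{d-2}\,dy\,dr\,d\omega .
\]
Then $P(\xi)=y^2+r^2-\tau^2+2i\beta y$ does not depend on $(e,\omega)$. The condition $|P(\xi)|\leq s$ implies $|y|\leq s/(2\beta)$ and $\tau^2/3\leq r^2\leq3\tau^2/2$. For fixed $y$ it confines $r$ to an interval of length $\lesssim s/\tau$. Therefore
\begin{equation}\label{eq:vol}
\iint_{|P|\leq s}r^{d-2}\,dy\,dr\lesssim\tau^{d-4}s^2,
\end{equation}
which proves \eqref{eq:one}.

Now fix $(y,r)$ in the region of integration in \eqref{eq:vol}. If also $|P(\xi+n)|\leq t$, then
\[
|P(\xi+n)-P(\xi)|=\big||n|^2+2y\,n\cdot e+2r\,n\cdot\omega+2i\beta\,n\cdot e\big|\leq2t .
\]
The imaginary part confines $n\cdot e$ to an interval of length $2t/\beta$. For each value of $n\cdot e$, the real part confines $n\cdot\omega$ to an interval of length $2t/r$. So the point $z=|n|^{-1}(n\cdot e,n\cdot\omega)$ lies in a fixed planar set of area $\lesssim t^2\tau^{-2}|n|^{-2}$.

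The law of the orthonormal pair $(e,\omega)$ is rotation invariant. Hence $z$ is distributed like the first two coordinates of a uniform point of $S^{d-1}$. Its density on the unit disc is a constant multiple of $(1-|z|^2)^{(d-4)/2}$, which is bounded because $d\geq4$. The probability of the above condition is therefore $\lesssim t^2\tau^{-2}|n|^{-2}$. Multiplying by \eqref{eq:vol} gives \eqref{eq:two}.
\end{proof}

Let $G$ be the event that $|P(m+a)|\geq\tau^{-1}$ for all $|m|\leq20\tau$. On $G$ the triple $(\tau,a,e)$ is admissible. By \eqref{eq:one}, the complement of $G$ has probability $\lesssim\tau^{d-6}\leq\tau^{-1}$. Put
\[
Z_i=\{m\in\Lambda:\ |m|\leq20\tau,\ 2^i\leq|P(m+a)|<2^{i+1}\}.
\]
On $G$ these sets cover all frequencies $|m|\leq20\tau$ as $i$ ranges over a deterministic interval $I\subset\Z$, determined by $\tau^{-1}\leq2^i\leq C\tau^2$. Note that $\#I\lesssim J$. For $u\in Y$, let $u_i$ be the part of $u$ with frequencies in $Z_i$, and put $U_i=2^{i/2}u_i$. On $G$ we then have
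\begin{equation}\label{eq:U}
u=\sum_{i\in I}2^{-i/2}U_i,\qquad\sum_{i\in I}\|U_i\|_2^2\leq\|u\|_X^2 .
\end{equation}

For $g\in L^4(\T)$, $\theta>0$ and $l\in\Z$, we split $g=g_l+g^l$, where
\[
g_l=g\,\mathbf 1_{\{|g|\leq\theta2^{l/2}\}},\qquad g^l=g\,\mathbf 1_{\{|g|>\theta2^{l/2}\}} .
\]
Summing geometric series at each point, we find
\begin{equation}\label{eq:geom}
\sum_{l\in\Z}2^{-l/2}|g_l(x)|\leq4\theta,\qquad\sum_{l\in\Z}2^l\|g^l\|_2^2\leq2\theta^{-2}\|g\|_4^4 .
\end{equation}
The next two lemmas apply Cwikel's argument \cite{Cw} to this splitting.

\begin{lemma}\label{l:B}
Let $g\in L^4(\T)$ and $\theta>0$. There is a random variable $K\geq0$ with
\[
\E K^2\lesssim\tau^{d-4}\theta^{-2}\|g\|_4^4
\]
such that, on $G$, we have $\|gu\|_2\leq(4\theta+K)\|u\|_X$ for all $u\in Y$.
\end{lemma}

\begin{proof}
By \eqref{eq:U},
\[
gu=\sum_{i\in I}2^{-i/2}g_iU_i+\sum_{i\in I}2^{-i/2}g^iU_i .
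\]
By \eqref{eq:geom}, the first sum is bounded pointwise by $4\theta(\sum_i|U_i|^2)^{1/2}$. So its $L^2$ norm is at most $4\theta\|u\|_X$. Expand each $U_i$ in the second sum in its Fourier series. The triangle and Cauchy--Schwarz inequalities bound the $L^2$ norm of this sum by $K\|u\|_X$, where
\[
K^2=\sum_{i\in I}2^{-i}\,\#Z_i\,\|g^i\|_2^2 .
\]
By \eqref{eq:one} we have $\E\,\#Z_i\lesssim\tau^{d-4}4^i$. The bound for $\E K^2$ now follows from \eqref{eq:geom}.
\end{proof}

\begin{lemma}\label{l:A}
Let $0<\lambda\leq8\tau$ and $\theta>0$. Let $g$ be a trigonometric polynomial with frequencies in $\{\lambda/2\leq|n|\leq2\lambda\}$. There is a random variable $K\geq0$ with
\[
\E K^2\lesssim J\,\tau^{d-6}\lambda^{-2}\theta^{-2}\|g\|_4^4
\]
such that, on $G$,
\[
\Big|\int_\T gu\bar v\Big|\leq(C\theta+K)\|u\|_X\|v\|_X\qquad\text{for all }u,v\in Y .
\]
\end{lemma}

\begin{proof}
Fix a smooth function $\varphi$, with $0\leq\varphi\leq1$, which is supported in $\{1/4\leq|\xi|\leq4\}$ and equals one on $\{1/2\leq|\xi|\leq2\}$. Let $T$ be the multiplier with symbol $\varphi(n/\lambda)$. By Poisson summation, $T$ is convolution with a function $\kappa$ satisfying $\|\kappa\|_1\lesssim1$. For every $l$ we have $g=Tg=Tg_l+Tg^l$. Define $V_j$ from $v$ as in \eqref{eq:U}, and use the splitting with $l=i+j$ in the term containing $U_i$ and $V_j$. This gives
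\[
\int_\T gu\bar v=\sum_{i,j\in I}2^{-(i+j)/2}\int_\T(Tg_{i+j})U_i\overline{V_j}
+\sum_{i,j\in I}2^{-(i+j)/2}\int_\T(Tg^{i+j})U_i\overline{V_j}=:\Sigma_1+\Sigma_2 .
\]

For fixed $x$, put $b_l=2^{-l/2}|Tg_l(x)|$. By \eqref{eq:geom} we have $\sum_lb_l\leq4\theta\|\kappa\|_1$. Thus all row and column sums of the matrix $(b_{i+j})$ are at most $C\theta$. Schur's test gives
\[
|\Sigma_1|\leq C\theta\int_\T\Big(\sum_i|U_i|^2\Big)^{1/2}\Big(\sum_j|V_j|^2\Big)^{1/2}\leq C\theta\|u\|_X\|v\|_X .
\]

The sum $\Sigma_2$ is a sesquilinear form in the Fourier coefficients of the $U_i$ and the $V_j$. Its matrix entry for $m\in Z_i$ and $m+n\in Z_j$ is $2^{-(i+j)/2}\varphi(n/\lambda)\widehat{g^{i+j}}(n)$. Hence $|\Sigma_2|\leq K\|u\|_X\|v\|_X$, where $K$ is the Hilbert--Schmidt norm of this matrix:
\[
K^2=\sum_{i,j\in I}2^{-i-j}\sum_{n\in\Lambda}\varphi(n/\lambda)^2\,\big|\widehat{g^{i+j}}(n)\big|^2\,\#\{m\in Z_i:\ m+n\in Z_j\}.
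\]
Only the last factor is random, and only frequencies with $\lambda/4\leq|n|\leq4\lambda\leq32\tau$ occur. If $i\leq j$, we apply \eqref{eq:two} with $s=2^{i+1}$ and $t=2^{j+1}$. If $i>j$, we first exchange $m$ and $m+n$. In both cases the expectation of the last factor is $\lesssim\tau^{d-6}\lambda^{-2}4^{i+j}$. By Parseval's identity,
\[
\E K^2\lesssim\tau^{d-6}\lambda^{-2}\sum_{i,j\in I}2^{i+j}\|g^{i+j}\|_2^2
\leq\tau^{d-6}\lambda^{-2}\,\#I\sum_{l\in\Z}2^l\|g^l\|_2^2 .
\]
The lemma follows from \eqref{eq:geom} and $\#I\lesssim J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:average}]
Let $\lambda$ range over the integer powers of two, and put $q_\lambda=(S_\lambda-S_{\lambda/2})q$. This vanishes for $\lambda$ below a constant depending on $\Gamma$, and $q^\flat=\sum_{\lambda\leq8\tau}q_\lambda$. Put $\varepsilon_\lambda=\lambda^{d/4-2}\|q_\lambda\|_4$. The Littlewood--Paley embedding $W^{s,4}\subset B^s_{4,4}$ gives
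\begin{equation}\label{eq:l4}
\sum_\lambda\varepsilon_\lambda^4<\infty .
\end{equation}

Apply Lemma \ref{l:A} to $g=q_\lambda$, with $\theta(\lambda/\tau)^{1/4}$ in place of $\theta$, and call the resulting random variable $K_\lambda$. Since $6-d\geq1$ and $\lambda\leq8\tau$,
\[
\E K_\lambda^2\lesssim J\theta^{-2}(\lambda/\tau)^{6-d-1/2}\varepsilon_\lambda^4\lesssim J\theta^{-2}(\lambda/\tau)^{1/2}\varepsilon_\lambda^4 .
\]
Summing over $\lambda\leq8\tau$, we find that $A\leq C\theta+K_A$ on $G$, where $K_A=\sum_{\lambda\leq8\tau}K_\lambda$. By the Cauchy--Schwarz inequality,
\[
\E K_A^2\lesssim\sum_{\lambda\leq8\tau}(\lambda/\tau)^{-1/4}\,\E K_\lambda^2\lesssim\theta^{-2}J\eta_J,
\qquad\eta_J:=\sum_{\lambda\leq2^{J+3}}(2^{-J}\lambda)^{1/4}\varepsilon_\lambda^4 .
\]
Interchanging the sums and using \eqref{eq:l4}, we get $\sum_J\eta_J<\infty$. Since $\sum_J1/J$ diverges, $J\eta_J$ tends to zero along a sequence $J\to\infty$.

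Next apply Lemma \ref{l:B} to $g=|f^\sharp|$. On $G$ we have $B\leq4\theta+K_B$, and by \eqref{eq:limits}
\[
\E K_B^2\lesssim\theta^{-2}\big(\tau^{d/4-1}\|f^\sharp\|_4\big)^4\longrightarrow0 .
\]
Along the chosen sequence, Chebyshev's inequality shows that the event
\[
G\cap\{K_A\leq\theta\}\cap\{K_B\leq\theta\}
\]
has probability tending to one. Every $(a,e)$ in this event gives an admissible triple with $A+B\leq C\theta$.
\end{proof}

\section{Absolute Continuity of the Spectrum}

For $d\geq6$ we replace Theorem \ref{t:average} by an estimate in one fixed direction. Choose $l\in\Gamma\setminus\{0\}$ and put
\begin{equation}\label{eq:fixed}
e=\frac{l}{|l|},\qquad a=\frac{\pi l}{|l|^2}.
\end{equation}
Then $|e\cdot(m+a)|\geq\pi/|l|$ for every $m\in\Lambda$. In particular $(\tau,a,e)$ is admissible. The following inequality is proved in the appendix.

\begin{proposition}\label{p:str}
Let $a$ and $e$ be given by \eqref{eq:fixed}, and let $r=2(d+2)/d$. Then
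\[
\|u\|_r\lesssim\tau^{-2/(d+2)}\|u\|_X\qquad\text{for all }u\in Y .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:key}]
For $d=4,5$, apply Theorem \ref{t:average} with $C\theta\leq\theta_0$, and then Lemma \ref{l:high}.

Let $d\geq6$, so that $p=(d+2)/2$, and choose $a,e$ as in \eqref{eq:fixed}. We have $1/p+2/r=1$ and $d/p-2=-4/(d+2)$. H\"older's inequality and Proposition \ref{p:str} give
\[
A\lesssim\tau^{d/p-2}\|q^\flat\|_p .
\]
For $u\in Y$, Bernstein's inequality and Proposition \ref{p:str} give
\[
\|u\|_{2d/(d-2)}\lesssim\tau^{2/(d+2)}\|u\|_r\lesssim\|u\|_X .
\]
Hence $B\lesssim\|f^\sharp\|_d$. By \eqref{eq:limits}, both $A$ and $B$ tend to zero as $\tau\to\infty$, and Lemma \ref{l:high} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Proposition \ref{p:thomas} it is enough to exclude eigenvalues. If $E\in\R$ were an eigenvalue, then $HU=EU$ would have a nonzero Bloch solution for every $k\in\C^d$. In case (b) this contradicts Theorem \ref{t:key} for the potential $q-E$. In case (a), Lemma \ref{l:liouville} turns these solutions into nonzero Bloch solutions of $-\Delta W+qW=0$, for one real $q\in W^{d/p-2,p}(\T)$ and every $k$. This again contradicts Theorem \ref{t:key}.
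\end{proof}

\section{Appendix. An Inequality in a Fixed Direction}

Here we prove Proposition \ref{p:str}. Put $r_1=2d/(d-2)$. We use the Stein--Tomas theorem \cite[Chapter IX]{St} for the sphere of radius $R$ in $\R^{d-1}$. After scaling, it reads
\begin{equation}\label{eq:ST}
\Big\|\int_{|\eta|=R}e^{ix'\cdot\eta}g(\eta)\,dS(\eta)\Big\|_{L^{r_1}(\R^{d-1})}\lesssim R^{\frac{d-2}{2d}}\|g\|_{L^2(dS)} .
\end{equation}

\begin{proof}[Proof of Proposition \ref{p:str}]
Let $\Sigma=\{\xi\in e^\perp:\ |\xi|=\tau\}$ and $\delta(\xi)=\dist(\xi,\Sigma)$. We have
\[
|e\cdot\xi|\leq\delta(\xi)\leq2|e\cdot\xi|+\big||\xi|-\tau\big|\lesssim\tau^{-1}|P(\xi)| .
\]
Since $|e\cdot(m+a)|\geq\pi/|l|$, it follows that $|P(m+a)|\gtrsim\tau(1+\delta(m+a))$ for all $m\in\Lambda$. Let $\Pi_0$ be the projection onto the frequencies $|m|\leq20\tau$ with $\delta(m+a)\leq1$. For $j\geq1$, let $\Pi_j$ be the projection onto those with $2^{j-1}<\delta(m+a)\leq2^j$. Then $\Pi_j=0$ unless $2^j\lesssim\tau$, and
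\begin{equation}\label{eq:shell}
\sum_{j\geq0}2^j\|\Pi_ju\|_2^2\lesssim\tau^{-1}\|u\|_X^2 .
\end{equation}

We claim that
\begin{equation}\label{eq:block}
\|\Pi_jw\|_{r_1}\lesssim\tau^{\frac{d-2}{2d}}\,2^{j\frac{d+2}{2d}}\|w\|_2\qquad\text{for }w\in L^2(\T).
\end{equation}
Choose a Schwartz function $\chi$ on $\R^d$ with $|\chi|\geq1$ on a period cell and with $\hat\chi$ supported in the unit ball. Put $F=\chi e^{ia\cdot x}\Pi_jw$. Then $\|F\|_{L^2(\R^d)}\lesssim\|w\|_2$, and $\hat F$ is supported within distance $2^{j+1}$ of $\Sigma$.

Write $x=x_1e+x'$ with $x'\in e^\perp$. For fixed $x_1$, the Fourier transform of $F(x_1,\cdot)$ is supported where $\big||\eta|-\tau\big|\leq2^{j+1}$. Integrating \eqref{eq:ST} in $R$ and using the Cauchy--Schwarz inequality, we obtain
\[
\|F(x_1,\cdot)\|_{L^{r_1}(\R^{d-1})}\lesssim\tau^{\frac{d-2}{2d}}2^{j/2}\|F(x_1,\cdot)\|_{L^2(\R^{d-1})} .
\]
The frequencies of $F$ in the variable $x_1$ lie in $[-2^{j+1},2^{j+1}]$. Minkowski's inequality and Bernstein's inequality in $x_1$ therefore give
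\[
\|F\|_{L^{r_1}_{x_1}L^2_{x'}}\leq\|F\|_{L^2_{x'}L^{r_1}_{x_1}}\lesssim2^{j/d}\|F\|_{L^2(\R^d)} .
\]
The last two estimates prove \eqref{eq:block}.

Let $\ell^s_t$ be the space of sequences $(w_j)_{j\geq0}$ in $L^2(\T)$ with $(2^{js}\|w_j\|_2)_j\in\ell^t$. Consider the map $(w_j)\mapsto\sum_j\Pi_jw_j$. It is bounded from $\ell^0_1$ to $L^2$ with norm at most one. By \eqref{eq:block}, it is bounded from $\ell_1^{(d+2)/(2d)}$ to $L^{r_1}$ with norm $\lesssim\tau^{(d-2)/(2d)}$. For $\vartheta=d/(d+2)$, the real interpolation theorems \cite[Theorems 5.6.1 and 5.3.1]{BL} give
\[
\big(\ell^0_1,\ell_1^{(d+2)/(2d)}\big)_{\vartheta,2}=\ell_2^{1/2},\qquad(L^2,L^{r_1})_{\vartheta,2}=L^{r,2}\subset L^r .
\]
Taking $w_j=\Pi_ju$ for $u\in Y$ and using \eqref{eq:shell}, we conclude that
\[
\|u\|_r\lesssim\tau^{\frac{d-2}{2(d+2)}}\Big(\sum_j2^j\|\Pi_ju\|_2^2\Big)^{1/2}\lesssim\tau^{-\frac{2}{d+2}}\|u\|_X .\qedhere
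\]
\end{proof}

\end{document}
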